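\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Recurrence of weighted shifts without difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\`es, Menet, Peris and Puig proved that a reiteratively hypercyclic weighted
shift on $\ell^p(\Z_+)$ or $\ell^p(\Z)$ is frequently hypercyclic. We obtain
this theorem by averaging one pointwise inequality, with no use of difference
sets or invariant measures. We also give short proofs of their $\A$-Frequent
Hypercyclicity Criterion, of their characterization of $\A$-frequently
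hypercyclic weighted shifts, and of the failure of the first theorem on $c_0$.
\end{abstract}

\section{Introduction}

This note simplifies the proofs of the principal results of B\`es, Menet, Peris
and Puig \cite{BMPP} on the frequency with which an orbit returns to an open
set. Background on linear dynamics can be found in \cite{GEP}. Theorem numbers
for \cite{BMPP} refer to its arXiv version of October 2014.

Write $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. Let $T$ be a continuous linear
operator on a separable $F$-space $X$, and put
$N(x,V)=\{n\ge0:T^nx\in V\}$. Let $\A$ be a family of non-empty subsets of
$\Z_+$ that is closed under taking supersets. One calls $T$
\emph{$\A$-frequently hypercyclic} if some $x\in X$ satisfies $N(x,V)\in\A$ for
all non-empty open sets $V$. The families of sets with positive lower density,
positive upper density, and positive upper Banach density
\[
\overline{Bd}(A)=\lim_{s\to\infty}\frac1s\limsup_{m\to\infty}|A\cap[m+1,m+s]|
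\]
give \emph{frequent}, \emph{$\mathfrak U$-frequent} and \emph{reiterative}
hypercyclicity, respectively. Each of these properties implies the next.

Let $I$ be $\Z_+$ or $\Z$, and let $w$ be a bounded sequence of non-zero
scalars. The weighted shift $B=B_w$ on $\ell^p(I)$, $1\le p<\infty$, or on
$c_0(I)$ is given by $(Bx)_k=w_{k+1}x_{k+1}$. Define $(v_k)_{k\in I}$ by
$v_0=1$ and $v_k=w_{k+1}v_{k+1}$, so that
\[
v_k=\frac1{w_1\cdots w_k}\quad(k>0),\qquad v_k=w_{k+1}\cdots w_0\quad(k<0).
\]
On the space $c_{00}$ of finitely supported sequences, $B$ has a linear right
inverse $S$ with $S^ne_r=(v_{n+r}/v_r)e_{n+r}$. Since
$(B^nx)_k=v_kx_{n+k}/v_{n+k}$, any two points of an orbit are related by
\begin{equation}\label{key}
(B^jx)_{n-j+r}=\frac{v_{n-j+r}}{v_r}\,(B^nx)_r
\qquad(j,n\ge0,\ \ r\in I,\ \ n-j+r\in I).
\end{equation}

Section~\ref{secA} treats the $\A$-Frequent Hypercyclicity Criterion
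(Theorem~\ref{crit}) and the characterization of $\A$-frequently hypercyclic
shifts (Theorem~\ref{char}). Bonilla and Grosse-Erdmann \cite{BG18} have since
characterized such shifts on more general sequence spaces. We keep the outline
of \cite{BMPP} and remove most of its estimates. In the criterion, each series
is summed before the inductive construction begins. In the characterization, a
rescaling argument separates the return sets, and the remaining conditions are
read off from \eqref{key} with the explicit constants $1/(kl)$.

Section~\ref{secB} contains our main contribution, a new proof that reiterative
and frequent hypercyclicity coincide for shifts on $\ell^p(I)$
(Theorem~\ref{lp}). The difficulty is to show that $\sum_k|v_k|^p<\infty$.
Bayart and Ruzsa \cite{BR} did this for $\mathfrak U$-frequently hypercyclic
shifts. Given a return set $A$, they prove by a second moment argument that the
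integers $k$ for which $A\cap(A-k)$ has large density form a syndetic set. They
then sum over these $k$ and fill the gaps. The proof in \cite{BMPP} adapts these
steps to Banach density. The same difference set theorem underlies
\cite[Theorem~2.1]{CGM}, \cite[Lemma~2.2]{GMM} and, very recently,
\cite[Lemma~2.1]{CDZ}. There is also an ergodic route: one first constructs an
invariant measure \cite{GL}, and then shows that such a measure forces
summability (\cite[Proposition~2.1]{GMM}, \cite[Theorem~21.1]{Z}).

Our proof needs neither tool. The orbit is bounded not only on $A$ but on
$A+\{0,\dots,L-1\}$, and for large $L$ this set fills so much of the relevant
intervals that it overlaps \emph{every} translate of $A$ in a fixed proportion.
There are thus no good differences to select and no gaps to fill, and both
halves of $\Z$ are handled at once. That finitely many translates of $A$ almost
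fill long intervals is an idea of Hindman \cite{H}. Intersecting with an event
of probability close to $1$ is also a familiar device for series of identically
distributed random variables. We have not seen Hindman's idea applied to this
problem, and the form of it that we need is proved within the argument.

\section{Shifts and general families of return times}\label{secA}

The results of this section hold for every family $\A$ as above, and in
particular for the hypercyclicity sets considered in \cite{BMPP}.

\subsection{The criterion}

Let $\|\cdot\|$ be an $F$-norm defining the topology of $X$. Given a set
$Y_0\subset X$, maps $S_n:Y_0\to X$ and sets $A_k\subset\Z_+$, we put
\[
\gamma_{k,l}(y)=\sup\Big\{\Big\|\sum_{i\in F}T^nS_iy\Big\|:
n\in A_l,\ F\subset A_k\setminus\{n\}\text{ finite}\Big\}.
\]
With this abbreviation, \cite[Theorem~9]{BMPP} reads as follows.

\begin{theorem}[$\A$-Frequent Hypercyclicity Criterion]\label{crit}
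Suppose that $Y_0$ is dense, that the sets $A_k\in\A$, $k\ge1$, are pairwise
disjoint, and that every $y\in Y_0$ has the following properties.
\begin{enumerate}
\item[(a)] For some $k_0$, the series $\sum_{n\in A_k}S_ny$ converge
unconditionally, uniformly in $k\ge k_0$. That is, for each $\varepsilon>0$
there is $N$ such that $\|\sum_{n\in F}S_ny\|<\varepsilon$ whenever $k\ge k_0$
and $F\subset A_k\cap[N,\infty)$ is finite.
\item[(b)] For each $\varepsilon>0$ there are arbitrarily large $k$ with
$\sup_l\gamma_{k,l}(y)\le\varepsilon$ and $\lim_l\gamma_{k,l}(y)=0$.
\item[(c)] $\sup_{n\in A_k}\|T^nS_ny-y\|\to0$ as $k\to\infty$.
\end{enumerate}
Then $T$ is $\A$-frequently hypercyclic.
\end{theorem}

\begin{proof}
Disjointness gives $\min A_k\to\infty$, so $\sum_{n\in A_k}S_ny\to0$ as
$k\to\infty$ by (a). Let $(y_j)$ be a dense sequence in $Y_0$ in which each term
occurs infinitely often. Choose $k_1<k_2<\cdots$ recursively so that
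$x_j=\sum_{n\in A_{k_j}}S_ny_j$ exists and
\begin{gather*}
\|x_j\|\le2^{-j},\qquad
\sup_{n\in A_{k_j}}\|T^nS_ny_j-y_j\|\le2^{-j},\qquad
\gamma_{k_i,k_j}(y_i)\le2^{-j}\quad(i<j),\\
\sup_l\gamma_{k_j,l}(y_j)\le2^{-j},\qquad \lim_l\gamma_{k_j,l}(y_j)=0.
\end{gather*}
The first line holds for all large $k_j$, its last condition because of the
second line at the earlier steps. The second line holds for arbitrarily large
$k_j$ by (b).

Let $x=\sum_jx_j$ and $n\in A_{k_j}$. Then $\|T^nx_j-y_j\|\le2\cdot2^{-j}$, while
$\|T^nx_i\|\le\gamma_{k_i,k_j}(y_i)\le2^{-\max\{i,j\}}$ for $i\ne j$. Hence
$\|T^nx-y_j\|\le(j+2)2^{-j}$. It follows that, for each non-empty open set $V$,
the set $N(x,V)$ contains some $A_{k_j}$.
\end{proof}

\subsection{The characterization of weighted shifts}

The next result is \cite[Theorem~13]{BMPP}. The series appearing there are
obtained from ours by substituting $S^ne_r=e_{n+r}/(w_{r+1}\cdots w_{r+n})$ and,
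in ii, multiplying by the constant $v_r$.

\begin{theorem}\label{char}
For a weighted shift $B$ on $X=\ell^p(\Z_+)$, $1\le p<\infty$, or on
$X=c_0(\Z_+)$, the following are equivalent.
\begin{enumerate}
\item[1)] $B$ is $\A$-frequently hypercyclic.
\item[2)] $B$ satisfies the hypotheses of Theorem~\ref{crit}.
\item[3)] There are pairwise disjoint sets $A_k\in\A$, $k\ge1$, such that:
\begin{enumerate}
\item[i.] $|j-n|\ge\max\{k,l\}$ whenever $n\in A_k$, $j\in A_l$ and $n\ne j$;
\item[ii.] for each $r\ge0$, the sequences $\sum_{n\in A_k}S^ne_r$, $k>r$, lie
in $X$ and tend to $0$ as $k\to\infty$;
\item[iii.] there are numbers $C_{k,l}$ with $\lim_k\sup_lC_{k,l}=0$ and
$\lim_lC_{k,l}=0$ for each $k$, such that
\[
\Big\|\sum_{n\in A_k,\ n>j}S^{n-j}e_r\Big\|\le C_{k,l}
\qquad(0\le r<k,\ j\in A_l).
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
$1)\Rightarrow3)$. Let $u_k=e_0+\dots+e_k$, and let $U_k$ be the open ball with
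centre $c_ku_k$ and radius $1/k$. We choose the numbers $c_k\ge k+1$ recursively
so that
\begin{equation}\label{sep}
B^dU_k\cap U_l=\emptyset\quad\text{for }0\le d\le\max\{k,l\},
\text{ unless }d=0\text{ and }k=l.
\end{equation}
At step $k$, finitely many new conditions appear. Divide all the sets involved
by $c_k$ and let $c_k\to\infty$. Then $B^dU_k$ shrinks to the point $B^du_k$,
and $B^dU_l$ shrinks to $0$ for $l<k$. The points $u_k,Bu_k,\dots,B^ku_k,0$ are
distinct, since the last non-zero coordinate of $B^du_k$ has index $k-d$. So
every sufficiently large $c_k$ works.

Let $x$ be an $\A$-frequently hypercyclic vector and put $A_k=N(x,U_k)$. By
\eqref{sep}, these sets are disjoint and satisfy i with strict inequality. If
$n\in A_k$ and $r\le k$, then $|(B^nx)_r|\ge k$. So \eqref{key} shows that, for
$0\le j\le n$, the only non-zero coordinate of $S^{n-j}e_r$ has modulus
\[
\Big|\frac{v_{n-j+r}}{v_r}\Big|\le\frac1k\,|(B^jx)_{n-j+r}|.
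\]
For $j=0$, this says that the sequence in ii is dominated coordinatewise by
$x/k$, which proves ii. For $j\in A_l$ and $n>j$ we have $n-j+r>l$, so the
sequence in iii is dominated by $(B^jx-c_lu_l)/k$. This proves iii with
$C_{k,l}=1/(kl)$.

$3)\Rightarrow2)$. Take $Y_0=c_{00}$ and $S_n=S^n$, so that (c) is trivial. Let
$y=\sum_{r\le s}y_re_r$. For each $r\le s$, the vectors in ii form a null
sequence and therefore have uniformly small tails. Deleting coordinates does not
increase the norm, so (a) holds with $k_0=s+1$. Now let $k>s$, $j\in A_l$ and
$n\in A_k$. If $n<j$, then $B^jS^ny=B^{j-n}y=0$ by i. If $n>j$, then
$B^jS^ny=S^{n-j}y$. Thus iii gives
$\gamma_{k,l}(y)\le C_{k,l}\sum_r|y_r|$, and (b) follows.

$2)\Rightarrow1)$ is Theorem~\ref{crit}.
\end{proof}

Far-away targets are used for the same purpose in \cite{BMPP}. A recursive
separation of balls similar to \eqref{sep} appears in the proof of
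\cite[Theorem~3.4]{CDZ}.

\section{Return times of positive upper Banach density}\label{secB}

This section does not depend on the previous one. We begin with $c_0$, where
reiterative hypercyclicity is a strictly weaker property
\cite[Theorem~17]{BMPP}. We claim no new idea for this example. The weight is a
variant of those in \cite{BMPP} and \cite[Section~7]{BG18}, and the argument
with arithmetic progressions follows \cite{M} and \cite{CM}. We use the
classical fact that a shift on $c_0(\Z_+)$ has a dense orbit if
$\sup_n|w_1\cdots w_n|=\infty$ \cite[Section~4.1]{GEP}.

\begin{theorem}\label{czero}
On $c_0(\Z_+)$, reiterative hypercyclicity of a weighted shift does not imply
$\mathfrak U$-frequent hypercyclicity.
\end{theorem}

\begin{proof}
Let $h(n)=\sup_{j\ge1}\max\{0,\,j-\dist(n,2^j\N)\}$. This function is
$1$-Lipschitz with $h(0)=0$. So the weights $w_n=2^{h(n)-h(n-1)}$ are bounded,
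and $v_n=2^{-h(n)}$. As $h$ is unbounded, some vector $x$ has a dense orbit.

Let $V$ be the open ball of radius $\varepsilon$ about a vector $y$ supported in
$[0,r]$. Take $q=2^j>r$ with $2^{2r-j}\|y\|<\varepsilon$. For $l\ge1$ and
$i\le r$ we have $h(lq+i)-h(i)\ge j-2r$. Hence the disjointly supported vectors
$S^{lq}y$, $l\ge1$, have norm less than $\varepsilon$. Since $B^qy=0$, the vector
$\sum_{l=0}^NS^{lq}y$ lies in the open set $\bigcap_{m=0}^NB^{-mq}V$. The orbit
of $x$ therefore meets this set for every $N$. Thus $N(x,V)$ contains
arbitrarily long progressions of difference $q$, and
$\overline{Bd}(N(x,V))\ge1/q$.

Now let $z\in c_0$ be arbitrary and $A=\{n:\|B^nz-2e_0\|<1\}$. For $n\in A$ we
have $|z_n|\ge2^{-h(n)}$. So, given $J\ge1$, all but finitely many $n\in A$
satisfy $h(n)\ge J$, and hence $\dist(n,2^j\N)<j$ for some $j\ge J$. For each
$j$, at most $2j\cdot2N/2^j$ integers in $[0,N]$ satisfy the last inequality,
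because the relevant multiples of $2^j$ are smaller than $2N$. The upper density
of $A$ is thus at most $\sum_{j\ge J}4j2^{-j}$ for every $J$, so it is $0$.
\end{proof}

We turn to $\ell^p$ and to \cite[Theorem~23]{BMPP}. The only result quoted in
the proof is the Frequent Hypercyclicity Criterion (\cite{BaG}, \cite{BG07},
\cite[Theorem~9.9]{GEP}), which gives the classical easy implication. It states
that an operator $T$ on a separable Banach space is frequently hypercyclic if
there are a dense set $Y_0$ and a map $S:Y_0\to Y_0$ such that, for all
$y\in Y_0$, we have $TSy=y$ and both $\sum_nT^ny$ and $\sum_nS^ny$ converge
unconditionally.

\begin{theorem}\label{lp}
Let $1\le p<\infty$, let $I$ be $\Z_+$ or $\Z$, and let $B$ be a weighted shift
on $\ell^p(I)$. The following are equivalent.
\begin{enumerate}
\item[1)] $B$ is reiteratively hypercyclic.
\item[2)] $\sum_{k\in I}|v_k|^p<\infty$.
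\item[3)] $B$ is frequently hypercyclic.
\end{enumerate}
\end{theorem}

\begin{proof}
$1)\Rightarrow2)$. Choose $x$ such that $A=\{n\ge0:\|B^nx-2e_0\|<1\}$ has upper
Banach density $\delta>0$. For $m\in A$ we have $\|B^mx\|\le3$ and
$|(B^mx)_0|\ge1$. By \eqref{key} with $r=0$,
\begin{equation}\label{dom}
|(B^nx)_k|\ge|v_k|\,\one_A(n+k)\qquad(n\ge0,\ k\in I).
\end{equation}
Since $\delta+\delta^2>\delta$, the definition of $\overline{Bd}$ provides
$L\ge1$ such that
\[
\theta(n):=\frac{\one_A(n)+\one_A(n-1)+\dots+\one_A(n-L+1)}{(\delta+\delta^2)L}
\le1\quad\text{for all large }n.
\]
Put $R=3\max_{0\le i<L}\|B^i\|$. For every finite set $K\subset I$ and all large
$n$,
\begin{equation}\label{main}
\sum_{k\in K}|v_k|^p\big(\one_A(n+k)+\theta(n)-1\big)\le R^p.
\end{equation}
Indeed, if $\theta(n)=0$, then no term is positive. If $\theta(n)>0$, then
$n-i\in A$ for some $0\le i<L$, so $\|B^nx\|\le R$, and \eqref{main} follows
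from \eqref{dom} and $\theta(n)\le1$.

The definition of $\overline{Bd}$ also provides intervals
$J_s\subset[s,\infty)$ of $s$ integers with $|A\cap J_s|/s\to\delta$.
Translating $J_s$ by $k$ changes this count by at most $|k|$. So the mean of
$\one_A(n+k)$ over $n\in J_s$ tends to $\delta$ for each fixed $k\in\Z$, and
consequently the mean of $\theta$ tends to $1/(1+\delta)$. Averaging
\eqref{main} over $J_s$ and letting $s\to\infty$, we get
\[
R^p\ge\Big(\delta+\frac1{1+\delta}-1\Big)\sum_{k\in K}|v_k|^p
=\frac{\delta^2}{1+\delta}\sum_{k\in K}|v_k|^p.
\]
As $R$ and $\delta$ do not depend on $K$, this proves 2).

$2)\Rightarrow3)$. The series $\sum_nB^ne_r$ and $\sum_nS^ne_r$ are subseries of
$v_r^{-1}\sum_kv_ke_k$, apart from zero terms, so they converge unconditionally.
The Frequent Hypercyclicity Criterion applies with $Y_0=c_{00}$.

$3)\Rightarrow1)$ holds because the lower density of a set is at most its upper
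Banach density.
\end{proof}

\begin{remark}
The same average works in any Banach sequence space in which $(e_k)$ is an
unconditional basis. Renorm the space so that $\|e_0\|=1$ and the norm is
monotone in the moduli of the coordinates. For large $n$, the vector
$\theta(n)|B^nx|$ has norm at most $R$. By \eqref{dom}, its $k$th coordinate is
at least
\[
|v_k|\,\theta(n)\one_A(n+k)\ge|v_k|\big(\one_A(n+k)+\theta(n)-1\big).
\]
Averaging over $J_s$ gives $\|\sum_{k\in K}v_ke_k\|\le(1+\delta)R/\delta^2$ for
all finite $K$. If the basis is boundedly complete, $\sum_kv_ke_k$ therefore
converges. This recovers the difficult implication of \cite[Theorem~2.1]{CGM},
assuming only reiterative hypercyclicity.
\end{remark}

\end{document}
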